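\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{define}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\partial}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\SPSP}{\Sigma\Pi\Sigma\Pi}
\newcommand{\ent}[1]{\langle #1\rangle}

\begin{document}

\title{Hitting Sets up to the Lower Bound Threshold\\ for Small Depth Multilinear Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
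\maketitle

\begin{abstract}
We construct hitting sets for small depth multilinear formulas that stay non-trivial until the formula size nearly reaches the best known lower bounds. The constructions work in every characteristic.

For depth-$3$ multilinear formulas of size $\exp(n^\delta)$ our hitting set has size $\exp(\tilde O(n^{1/2+\delta/2}))$, and it has size $2^{\epsilon n}$ for formulas of size $2^{\Omega_\epsilon(n)}$. It therefore yields a $2^{\Omega(n)}$ lower bound, as strong as that of Nisan and Wigderson up to the constant in the exponent.

For depth-$4$ multilinear formulas of size $\exp(n^\delta)$ our hitting set has size $\exp(\tilde O(n^{1/2+\delta}))$. It yields a $2^{\Omega(\sqrt n)}$ lower bound.

For regular multilinear formulas of size $\exp(n^\delta)$ with $d$ product layers our hitting set has size $\exp(\tilde O(n^{1-\frac1{2d}+\frac\delta2}))$. It yields a $2^{\Omega(n^{1/d})}$ lower bound.

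This answers the first of the three questions of Oliveira, Shpilka and Volk, up to a factor $\sqrt{\log n}$ in the exponent at depth $4$ and for constant depth in the regular case, and it answers the second. The third, on formulas that are not regular, is not answered here. The proofs do not use branching programs. They rest on one lemma: a shift described by few bits shortens the shortest monomial of the polynomial by a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Polynomial identity testing (PIT) and lower bounds are two views of the same difficulty in arithmetic complexity. An explicit hitting set for a class of formulas always gives a polynomial that is hard for the class \cite{HS80,Agr05}. For general circuits a hard polynomial also gives a hitting set \cite{KI04}, but that argument substitutes polynomials for variables, and so it leaves the multilinear world. A lower bound for a multilinear model therefore does not come with a hitting set of matching strength.

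Oliveira, Shpilka and Volk \cite{OSV16} built subexponential hitting sets for multilinear formulas of depth $3$, of depth $4$, and for regular formulas of bounded depth. Their sets become trivial well before the formula size reaches the known lower bounds. They asked three questions. Can hitting sets recover the best known lower bounds for these models? Can the bound for regular formulas of depth $d$ be brought down from $\exp(n^{1-1/\exp(d)})$ to $\exp(n^{1-\Omega(1/d)})$? Can regularity be dropped? This paper addresses the first two.

\subsection{Models for Computing Multilinear Polynomials}\label{sec:models}

A polynomial in $\F[x_1,\dots,x_n]$ is \emph{multilinear} if no variable appears in it with exponent above one, and a formula is multilinear if all of its gates compute such polynomials. The formulas we consider can be written as
\begin{equation}\label{eq:sop}
f=\sum_{j=1}^{M}T_j,\qquad T_j=\prod_b g_{j,b},
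\end{equation}
where, for each $j$, the factors $g_{j,b}$ are multilinear polynomials in pairwise disjoint sets of variables. The number $M$ is the \emph{top fan-in}. Different terms may split the variables in unrelated ways.

In a multilinear $\SPS$ formula every factor has degree at most one. In a multilinear $\SPSP$ formula the factors are given as sums of monomials, and the size bounds both $M$ and the total number of these monomials.

Following \cite{KSS14,OSV16}, an $(a_1,p_1,\dots,a_d,p_d,a_{d+1})$-\emph{regular} formula has $2d+1$ alternating layers. Counting from the output, the gates in the $i$'th sum layer have fan-in $a_i$ and the gates in the $i$'th product layer have fan-in $p_i$. Its size is $\prod_i a_i\prod_i p_i$. As in \cite{OSV16}, the formal degree $\prod_i p_i$ of a multilinear regular formula is at most $n$.

\subsection{Polynomial Identity Testing}

A set $\cH\subseteq\F^n$ is a \emph{hitting set} for a class of polynomials if each non-zero member of the class is non-zero at some point of $\cH$. It is \emph{explicit} if it can be listed with $\mathrm{poly}(|\cH|)$ operations. An explicit hitting set is the same thing as a deterministic black-box identity test.

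The cube $\{0,1\}^n$ hits every multilinear polynomial, so a hitting set is non-trivial when it has fewer than $2^n$ points. Any such set is the common zero set of some non-zero multilinear polynomial and possibly more points. This polynomial lies outside the class. Thus the largest formula size for which a construction is non-trivial is exactly the lower bound that it proves.

\subsection{Our Results}\label{sec:results}

\begin{remark*}
Throughout, $n\ge2$, logarithms are to base $2$, and $\sigma\ge\log n$ denotes the logarithm of a size bound. For a sum of $2^\sigma$ products we need a field with $2^{O(\sigma)}$ elements. If $\F$ is smaller, the points are taken from an extension field. All implied constants are absolute.
\end{remark*}

\begin{thm}\label{thm:d3}
Multilinear $\SPS$ formulas of top fan-in at most $2^\sigma$ have an explicit hitting set of size
\[
2^{O\left(\sqrt{n\sigma}\,\log(2+n/\sigma)\right)}.
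\]
\end{thm}

For $\sigma=n^\delta$ the exponent is $\tilde O(n^{1/2+\delta/2})$, where \cite{OSV16} obtain $\tilde O(n^{2/3+2\delta/3})$. Their set is non-trivial for $\delta<1/2$. Ours is non-trivial until $\sigma$ is a constant fraction of $n$.

\begin{cor}\label{cor:d3}
There is a multilinear polynomial in $n$ variables, with coefficients computable in time $2^{O(n)}$, that requires multilinear $\SPS$ formulas of size $2^{\Omega(n)}$.
\end{cor}

This has the strength of the bound of Nisan and Wigderson \cite{NW96}, and it is optimal up to the constant in the exponent. We turn to depth $4$.

\begin{thm}\label{thm:d4}
Multilinear $\SPSP$ formulas of size at most $2^\sigma$ have an explicit hitting set of size
\[
2^{O\left(\sqrt n\,\sigma\,\log(2+\sqrt n/\sigma)\right)}.
\]
\end{thm}

\begin{cor}\label{cor:d4}
There is a multilinear polynomial in $n$ variables, with coefficients computable in time $2^{O(n)}$, that requires multilinear $\SPSP$ formulas of size $2^{\Omega(\sqrt n)}$.
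\end{cor}

For $\sigma=n^\delta$, the exponents in \cite{OSV16} are $\tilde O(n^{2/3+4\delta/3})$ for the hitting set and $\tilde\Omega(n^{1/4})$ for the lower bound. The lower bound of Raz and Yehudayoff \cite{RY09} is $2^{\Omega(\sqrt{n\log n})}$ (see \cite{KOS19}). For regular formulas we prove the following.

\begin{thm}\label{thm:reg}
Regular multilinear formulas with $d$ product layers and size at most $2^\sigma$ have an explicit hitting set of size
\[
2^{O\left(n^{1-1/(2d)}\sqrt\sigma\,\log(2+n^{1/d}/\sigma)\right)}.
\]
\end{thm}

\begin{cor}\label{cor:reg}
For every fixed $d$ there is a multilinear polynomial in $n$ variables, with coefficients computable in time $2^{O(n)}$, that requires regular multilinear formulas with $d$ product layers to have size $2^{\Omega(n^{1/d})}$.
\end{cor}

The dependence on the depth is now of the same form as in the lower bounds of \cite{RY09,CLS19}. When each factor involves few variables, the same construction is far smaller.

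\begin{thm}\label{thm:narrow}
Polynomials of the form \eqref{eq:sop} with $M\le2^\sigma$, in which every factor involves at most $\tau$ variables, have an explicit hitting set of size $n^{O(\tau\sigma)}$.
\end{thm}

This is quasi-polynomial when $\tau$ is polylogarithmic and the top fan-in is quasi-polynomial.

These results fall short of the main goals of the area. They give no polynomial size hitting set for depth-$3$ formulas. They say nothing about deeper formulas that are not regular, or about multilinear circuits. The lower bounds they imply are not new; what the corollaries show is that hitting sets can reach them.

\subsection{Proof Overview}

Say that a set $A$ of variables is a \emph{monomial of $f$ at the point $p$} if $\D_Af(p)\ne0$. Once we have a point at which $f$ has a monomial of size $m$, we can finish by trying all ways of adding $1$ to at most $m$ coordinates. We start at the origin with an arbitrary monomial $\mu$ and shorten it repeatedly.

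Suppose first that every factor involves at most $\tau$ variables. Color the variables with $O(\tau)$ colors, so that in each term most variables of $\mu$ are the only ones of their color in their factor. Give each color $a$ a parameter $\theta_a$, and shift every variable of that color by a power of $\theta_a$. Let $q$ be the shifted point, and let $A\subseteq\mu$ be a minimal monomial of $f$ at $q$.

Assume that $A$ kept most of the variables of color $a$, and pick $k=O(\sigma)$ of them, forming a set $B$. Differentiate with respect to $A\setminus B$ and substitute $q$ outside $B$. By minimality, the result is a non-zero multiple of $\prod_{i\in B}(x_i-q_i)$. As $\theta_a$ varies, this product spans all $2^k$ dimensions. On the other hand, in each term most variables of $B$ sit in factors that do not see $\theta_a$ at all. So each term stays in a fixed space of dimension at most $2^{k/2}$, and $2^\sigma$ terms cannot span $2^k$ dimensions. Hence $A$ is shorter than $\mu$ by a constant factor. One such round costs $O(\tau\sigma)$ bits.

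The second idea deals with factors that involve many variables. In \cite{OSV16} these are removed by $O(n\sigma/\tau)$ derivatives. If they have degree at most $D$ we need not remove them. A term has at most $n/\tau$ such factors, and each survives at most $D$ derivatives. So a term in which they contain much of $\mu$ is annihilated by the derivative with respect to a random half of $\mu$, which we keep aside. This works as long as $|\mu|$ is much larger than $Dn/\tau$, a threshold with no factor of $\sigma$. Balancing $\tau\sigma$ against $Dn/\tau$ gives the exponent $\sqrt{Dn\sigma}$.

Depth $3$ is the case $D=1$. A regular formula reduces to the case of bounded $D$ when it is cut below its widest product layer. For depth $4$ we first apply the reduction of \cite{OSV16}.

\subsection{Related Work}

\paragraph{The work of Oliveira, Shpilka and Volk \cite{OSV16}:}
We take two ingredients from that paper. One is hashing the variables so that few factors meet a bucket twice. The other is the reduction of the bottom support at depth $4$ (Lemma~\ref{lem:osv}). Their construction hits each bucket completely, using hitting sets for read-once branching programs \cite{FS13,AGKS15}, and it pays for every factor that meets a bucket twice. We ask each bucket only for partial progress, and so we can tolerate a constant fraction of such factors.

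\paragraph{Shifts and rank concentration:}
Shifting a polynomial so that it acquires a short monomial is the method of Agrawal, Saha and Saxena \cite{ASS13}, developed further in \cite{FSS14,AGKS15}. Our comparison of a Kronecker curve with a small space of coefficients is in their spirit. In those works the small space comes from a partition or an order of the variables that all terms share. Here it comes from freezing the other colors. Making progress on a constant fraction of the variables in each of logarithmically many rounds is familiar from pseudorandom restrictions \cite{AW85,FK18}.

\paragraph{Other identity tests:}
Polynomial time tests are known for multilinear depth-$4$ formulas of constant top fan-in \cite{SV18}. Kumar and Saraf \cite{KS16} test sums of products of polynomials in few variables, without assuming multilinearity, when the top fan-in is polylogarithmic. The lower bounds of Limaye, Srinivasan and Tavenas \cite{LST21} give subexponential hitting sets for all constant depth circuits of polynomial size in characteristic zero (see also \cite{AF22}). A quasi-polynomial lower bound for general circuits over $\mathbb C$ has recently been reported, as quoted in \cite{Per26}. For polynomial size formulas, hitting sets obtained from such lower bounds are smaller than ours, but they do not reach size $\exp(n^\delta)$. The recent tests of \cite{CGGM26,She26} for set-multilinear circuits are white-box.

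\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and the hash families. Section~\ref{sec:shift} proves the shortening lemma, and Section~\ref{sec:hit} turns it into a hitting set. Section~\ref{sec:d34} treats depths $3$ and $4$, and Section~\ref{sec:reg} treats regular formulas. The lower bounds are derived in Section~\ref{sec:lb}, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Definitions}

We identify a variable $x_i$ with its index $i\in[n]$. For $A\subseteq[n]$ we write $\D_Af$ for the derivative of $f$ with respect to all variables in $A$, and $\mathbf 1_A$ for the indicator vector of $A$. For multilinear $f$ and any point $p$, in any characteristic,
\begin{equation}\label{eq:taylor}
f=\sum_{A\subseteq[n]}\D_Af(p)\prod_{i\in A}(x_i-p_i),
\qquad
\D_Af(p)=\sum_{S\subseteq A}(-1)^{|A\setminus S|}f(p+\mathbf 1_S).
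\end{equation}

For real $m>0$ put $\ent m=m\log(2+n/m)$. This is increasing in $m$, and $\ent{Cm}\le C\ent m$ for $C\ge1$. For $m\ge1$, the number of subsets of $[n]$ of size at most $m$ is $2^{O(\ent m)}$.

We use Hoeffding's inequality: a sum of $k$ independent indicators exceeds its mean by at least $\epsilon k$ with probability at most $e^{-2\epsilon^2k}$, and the same holds for deviations below the mean.

\subsection{Narrow and Wide Factors}

In a representation \eqref{eq:sop}, each factor $g_{j,b}$ is a polynomial in a set of variables $X_{j,b}$, its \emph{block}. By adding factors equal to $1$ on singleton blocks, we may assume that the blocks of each term partition $[n]$.

\begin{define}\label{def:class}
Let $1\le\tau\le n$ and $D\ge0$ be integers. A factor, or its block, is \emph{narrow} if the block has at most $\tau$ variables, and \emph{wide} otherwise. The class $\cC(\sigma,\tau,D)$ consists of the polynomials having a representation \eqref{eq:sop} with $M\le2^\sigma$ in which every wide factor has degree at most $D$.
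\end{define}

\subsection{Hashing}

We need two standard families. The first follows from the almost independent sample spaces of \cite{NN93,AGHP92}. Take $n\log R$ bits, any $2t\log R$ of which take each value with probability within $R^{-2t}$ of uniform.

\begin{fact}\label{fact:color}
Let $R\ge2$ be a power of two and let $t\ge1$. There is an explicit family $\cK$ of maps $c:[n]\to[R]$, of size $R^{O(t)}\cdot\mathrm{poly}(n)$, such that for every $a\in[R]$ and every $S\subseteq[n]$ with $|S|\le2t$,
\[
\Pr_{c\in\cK}[\,c(i)=a\text{ for all }i\in S\,]\le2R^{-|S|}.
\]
\end{fact}

\begin{fact}\label{fact:label}
Let $L$ be a power of two. There is an explicit pairwise independent family $\cL$ of maps $h:[n]\to\{0,\dots,L-1\}$ of size $\mathrm{poly}(n,L)$.
\end{fact}

\section{Shortening a Monomial by a Shift}\label{sec:shift}

In this section we fix $\sigma$, $\tau$ and $D$, and set
\[
m=2^{42}\left(\tau\sigma+\frac{Dn}{\tau}\right).
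\]
We make no attempt to optimize constants.

\begin{construct}[The set of shifts]\label{con:shifts}
Let $R$ be the power of two in $[2^{19}\tau,2^{20}\tau)$ and let $k$ be the power of two in $[4\sigma,8\sigma)$. Put $L=64k$ and $t=\lceil\log(8R\,2^\sigma)\rceil$. Let $\cK$ and $\cL$ be the families of Facts~\ref{fact:color} and~\ref{fact:label}. Let $\Theta\subseteq\F$ be a set of $n2^L$ elements that contains $0$. For $c\in\cK$, $h\in\cL$ and $\theta=(\theta_1,\dots,\theta_R)$, define a vector $\delta_{c,h}(\theta)$ by
\[
\delta_{c,h}(\theta)_i=\theta_{c(i)}^{\,2^{h(i)}}\qquad(i\in[n]).
\]
Finally, let $\cS=\{\delta_{c,h}(\theta): c\in\cK,\ h\in\cL,\ \theta\in\Theta^R\}$.
\end{construct}

Since $\log\tau\le\log n\le\sigma$ and $\sigma\ge1$, we have $t\le2\sigma+24\le26\sigma$. Hence $|\cS|=2^{O(\tau\sigma)}$. Note also that $0\in\cS$.

\begin{lem}[Shortening Lemma]\label{lem:main}
Let $f\in\cC(\sigma,\tau,D)$, $p\in\F^n$ and $\mu\subseteq[n]$ satisfy $\D_\mu f(p)\ne0$ and $|\mu|\ge m$. Then there are $\delta\in\cS$ and $A\subseteq\mu$ with $|A|\le\frac{31}{32}|\mu|$ and $\D_Af(p+\delta)\ne0$.
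\end{lem}

The rest of the section proves this lemma. Fix a representation of $f$ as in Definition~\ref{def:class}, and write
\[
u=|\mu|,\qquad N=u/R,\qquad\beta=2^{-18},\qquad\kappa=2^{-17}.
\]
From $u\ge m$ we get $N\ge2^{22}\sigma$, and therefore
\begin{equation}\label{eq:params}
\kappa N\ge t,\qquad N/8\ge L,\qquad\beta u/4>Dn/\tau.
\end{equation}

\subsection{Handling the Wide Factors}

Let $W_j$ be the set of elements of $\mu$ that lie in wide blocks of $T_j$. Call the term $T_j$ \emph{live} if $|W_j|<\beta u$.

\begin{lem}\label{lem:reserve}
There is a partition $\mu=\mu_0\sqcup\mu_1$ with $|\mu_1|\ge u/4$ such that $\D_{\mu_0}T_j=0$ for every term $T_j$ that is not live.
\end{lem}

\begin{proof}
Put each element of $\mu$ in $\mu_0$ independently with probability $1/2$. Then $|\mu_1|<u/4$ with probability at most $e^{-u/8}$. If $T_j$ is not live, then $|W_j\cap\mu_0|<\beta u/4$ with probability at most $e^{-\beta u/8}$. There are at most $2^\sigma$ terms and $\beta u\ge2^{24}\sigma$, so some choice avoids all these events.

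Fix such a choice and a term $T_j$ that is not live. By \eqref{eq:params}, its wide blocks contain more than $Dn/\tau$ elements of $\mu_0$. There are at most $n/\tau$ wide blocks, so one of them contains more than $D$ elements of $\mu_0$. The factor on this block has degree at most $D$, and hence $\D_{\mu_0}T_j=0$.
\end{proof}

\subsection{Choosing the Hash Functions}

Given a coloring $c$, say that $i\in\mu_1$ is \emph{exposed} in $T_j$ if its block in $T_j$ is wide, or if that block contains another variable of color $c(i)$. This other variable need not belong to $\mu$. Let $Z_{j,a}$ be the number of elements of $\mu_1$ of color $a$ that are exposed in $T_j$.

\begin{lem}\label{lem:color}
There is $c\in\cK$ such that $Z_{j,a}<6\kappa N$ for every live term $T_j$ and every color $a$.
\end{lem}

\begin{proof}
Fix a live term $T_j$ and a color $a$. Choose $c\in\cK$ at random, and write $Z=Z_{j,a}$ and $\rho=1/R$. We bound $\E\binom Zt$.

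For $S\subseteq\mu_1$ with $|S|=t$, let $\omega(S)$ be the number of narrow blocks of $T_j$ that contain exactly one element of $S$. Suppose that all elements of $S$ have color $a$ and are exposed. Then each of these $\omega(S)$ blocks contains a variable of color $a$ outside $S$. There are at most $\tau^{\omega(S)}$ choices for these variables, and together with $S$ they number at most $2t$. By Fact~\ref{fact:color}, the event has probability at most $2\rho^t(\rho\tau)^{\omega(S)}$.

Let $n_b\le\tau$ be the number of elements of $\mu_1$ in the narrow block $b$. Summing over $S$, we see that $\E\binom Zt$ is at most twice the coefficient of $z^t$ in
\[
G(z)=(1+\rho z)^{|W_j\cap\mu_1|}\prod_{b\text{ narrow}}\Bigl(1+n_b\rho z\cdot\rho\tau+\sum_{l\ge2}\binom{n_b}{l}(\rho z)^l\Bigr).
\]
For $0<z\le1$ we have $n_b\rho z\le\rho\tau\le1$, so the sum over $l\ge2$ is at most $(n_b\rho z)^2\le n_b\rho z\cdot\rho\tau$. Using $\rho\tau\le2^{-19}$, we get
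\[
G(z)\le\exp\bigl(\rho z(\beta u+2\rho\tau u)\bigr)\le e^{\kappa Nz}.
\]
The coefficients of $G$ are non-negative. Take $z=t/(\kappa N)$, which is at most $1$ by \eqref{eq:params}. This gives $\E\binom Zt\le2(e\kappa N/t)^t$.

If $Z\ge6\kappa N$ then $\binom Zt\ge(6\kappa N/t)^t$. By Markov's inequality this happens with probability at most $2(e/6)^t\le2^{1-t}$. The union bound over the at most $R\,2^\sigma$ pairs $(j,a)$ gives a total of at most $1/4$.
\end{proof}

Fix such a coloring $c$, and let $Y_a=\mu_1\cap c^{-1}(a)$. Given $h\in\cL$, the \emph{cells} of the color $a$ are the sets $Y_{a,l}=Y_a\cap h^{-1}(l)$. Call the color $a$ \emph{good} if
\[
|Y_a|\ge N/8\qquad\text{and}\qquad\sum_l|Y_{a,l}|^2\le4|Y_a|^2/L.
\]

\begin{lem}\label{lem:label}
There is $h\in\cL$ for which $\sum_{a\text{ good}}|Y_a|\ge u/16$.
\end{lem}

\begin{proof}
The colors with $|Y_a|<N/8$ account for fewer than $u/8$ elements of $\mu_1$, so the other colors account for at least $u/8$. For each of these other colors, pairwise independence and $|Y_a|\ge L$ give
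\[
\E_h\sum_l|Y_{a,l}|^2\le|Y_a|+|Y_a|^2/L\le2|Y_a|^2/L.
\]
So each of them is good with probability at least $1/2$, and the claim follows by averaging.
\end{proof}

Fix such a map $h$. We next show that any large subset of a good color contains a small set that is typical for all live terms at once.

\begin{lem}\label{lem:sample}
Let $a$ be good, and let $Y\subseteq Y_a$ satisfy $|Y|>|Y_a|/2$. Then there is $B\subseteq Y$ with $|B|=k$ such that $h$ is injective on $B$, and in every live term fewer than $k/2$ elements of $B$ are exposed.
\end{lem}

\begin{proof}
Call a cell \emph{full} if it contains at least $|Y_a|/(4L)$ elements of $Y$. The cells that are not full contain fewer than $|Y_a|/4$ elements of $Y$ in total, so the full ones contain more than $|Y_a|/4$. If there are $\nu$ full cells, then the Cauchy--Schwarz inequality gives
\[
(|Y_a|/4)^2\le\nu\sum_l|Y_{a,l}|^2\le4\nu|Y_a|^2/L.
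\]
Thus $\nu\ge L/64=k$.

Choose $k$ full cells, and form $B$ by picking a uniformly random element of $Y$ from each, independently. A given element is picked with probability at most $4L/|Y_a|\le2^{11}k/N$. By Lemma~\ref{lem:color}, the expected number of elements of $B$ that are exposed in a given live term is at most $6\kappa\cdot2^{11}k<k/10$. By Hoeffding's inequality, this number reaches $k/2$ with probability at most $e^{-0.32k}<2^{-\sigma}$. A union bound over the terms completes the proof.
\end{proof}

\subsection{The Dimension Argument}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Treat $\theta_1,\dots,\theta_R$ as indeterminates, and let $q=p+\delta_{c,h}(\theta)$. Setting $\theta=0$ turns $q$ into $p$, so $\D_\mu f(q)$ is a non-zero element of $\F[\theta]$. Let $A$ be minimal under inclusion among the sets with
\[
\mu_0\subseteq A\subseteq\mu\qquad\text{and}\qquad\D_Af(q)\ne0.
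\]
We claim that
\begin{equation}\label{eq:claim}
|A\cap Y_a|\le|Y_a|/2\qquad\text{for every good color }a.
\end{equation}
This implies the lemma. Indeed, Lemma~\ref{lem:label} then gives $|A|\le u-u/32$. Moreover, $\D_Af(q)$ has degree less than $|\Theta|$ in each $\theta_a$, so it is non-zero at some point of $\Theta^R$.

Suppose that \eqref{eq:claim} fails for the good color $a$. Let $B\subseteq A\cap Y_a$ be given by Lemma~\ref{lem:sample}. For a polynomial $g$, let $\bar g$ be the result of substituting $x_i=q_i$ for all $i\notin B$ in $\D_{A\setminus B}\,g$. It is a multilinear polynomial in the variables of $B$. We compute $\bar f$ in two ways.

First, for every proper subset $B'$ of $B$, the set $(A\setminus B)\cup B'$ contains $\mu_0$ and is a proper subset of $A$. By minimality, the derivative of $f$ with respect to this set vanishes at $q$. Expanding $\bar f$ around $q$ as in \eqref{eq:taylor}, we obtain
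\begin{equation}\label{eq:slice}
\bar f=\gamma\prod_{i\in B}\bigl(x_i-p_i-\theta_a^{\,2^{h(i)}}\bigr),\qquad\text{where }\gamma=\D_Af(q)\ne0.
\end{equation}

Second, $\bar f=\sum_j\bar T_j$. Since $\mu_0\subseteq A\setminus B$, Lemma~\ref{lem:reserve} shows that only live terms contribute. Let $\K=\F(\theta_{a'}:a'\ne a)$, and let $V$ be the $2^k$-dimensional $\K$-space of multilinear polynomials in the variables of $B$.

Fix a live term $T_j$, and let $B_j$ be the set of elements of $B$ that are exposed in it. Because the blocks are disjoint, $\bar T_j$ is the product of the factors of $T_j$, each differentiated with respect to the variables of $A\setminus B$ in its block and then evaluated at $q$ outside $B$. If $i\in B\setminus B_j$, then $i$ is the only variable of color $a$ in its block. So this block contributes a polynomial in $\K[x_i]$ of degree at most one, which does not involve $\theta_a$. Let $P_j$ be the product of these polynomials over $i\in B\setminus B_j$. The other blocks together contribute a multilinear polynomial in the variables of $B_j$, with coefficients in $\K[\theta_a]$. Hence $\bar T_j$ is a $\K[\theta_a]$-linear combination of the polynomials
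\[
P_j\prod_{i\in S}x_i\in V\qquad(S\subseteq B_j).
\]
Over all live terms, there are at most $2^\sigma\cdot2^{k/2}<2^k$ such polynomials. So some non-zero $\K$-linear functional $\psi:V\to\K$ vanishes on all of them. Extending $\psi$ linearly over $\K[\theta_a]$, we get $\psi(\bar f)=0$.

Now apply $\psi$ to \eqref{eq:slice} and cancel $\gamma$. This gives
\[
\sum_{S\subseteq B}(-1)^{|S|}\,\theta_a^{\,\sum_{i\in S}2^{h(i)}}\;\psi\Bigl(\prod_{i\in B\setminus S}(x_i-p_i)\Bigr)=0.
\]
As $h$ is injective on $B$, the exponents of $\theta_a$ are distinct. So $\psi$ vanishes on every product $\prod_{i\in B\setminus S}(x_i-p_i)$. These products form a basis of $V$, which contradicts $\psi\ne0$. This proves \eqref{eq:claim}.
\end{proof}

\section{Hitting Set for $\cC(\sigma,\tau,D)$}\label{sec:hit}

We now apply the Shortening Lemma repeatedly.

\begin{construct}[Hitting set for $\cC(\sigma,\tau,D)$]\label{con:hit}
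Let $m$ and $\cS$ be as in Section~\ref{sec:shift}. If $m>n/2$, let $\cH=\{0,1\}^n$. Otherwise put $r=\lceil32\ln(n/m)\rceil$ and
\[
\cH=\{\delta_1+\dots+\delta_r+\mathbf 1_S:\ \delta_1,\dots,\delta_r\in\cS,\ S\subseteq[n],\ |S|\le m\}.
\]
\end{construct}

\begin{thm}\label{thm:general}
The set $\cH$ is an explicit hitting set for $\cC(\sigma,\tau,D)$ of size $2^{O(\ent{\tau\sigma+Dn/\tau})}$.
\end{thm}

\begin{proof}
If $m>n/2$ then $\cH$ hits all multilinear polynomials, and $2^n=2^{O(\ent m)}$. So assume that $m\le n/2$. Then
\[
\log|\cH|\le r\cdot O(\tau\sigma)+O(\ent m)=O(\ent m),
\]
and the construction is clearly explicit.

Let $f$ be a non-zero member of the class. Start with $p=0$, and let $\mu$ be the set of variables of any monomial of $f$, so that $\D_\mu f(p)\ne0$. As long as $|\mu|>m$, use Lemma~\ref{lem:main} to replace $(p,\mu)$ by $(p+\delta,A)$. Since $(31/32)^rn\le m$, this stops within $r$ steps. As $0\in\cS$, the final point $p$ is a sum of exactly $r$ elements of $\cS$. By the second identity in \eqref{eq:taylor}, there is $S\subseteq\mu$ with $f(p+\mathbf 1_S)\ne0$, and this point lies in $\cH$.
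\end{proof}

Theorem~\ref{thm:narrow} is the case $D=0$. For factors of bounded degree we are free to choose $\tau$.

\begin{cor}\label{cor:degree}
Let $1\le D\le n$. Polynomials of the form \eqref{eq:sop} with $M\le2^\sigma$, in which every factor has degree at most $D$, have an explicit hitting set of size $2^{O(\ent{\sqrt{Dn\sigma}})}$.
\end{cor}

\begin{proof}
If $\sigma>n$, take $\{0,1\}^n$. Otherwise let $\tau=\lceil\sqrt{Dn/\sigma}\,\rceil$, which lies between $1$ and $n$. The polynomials in question belong to $\cC(\sigma,\tau,D)$, and $\tau\sigma+Dn/\tau\le3\sqrt{Dn\sigma}$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\section{Hitting Sets for Depth-$3$ and Depth-$4$ Multilinear Formulas}\label{sec:d34}

\subsection{Depth-$3$ Formulas}

\begin{proof}[Proof of Theorem~\ref{thm:d3}]
Apply Corollary~\ref{cor:degree} with $D=1$, and note that $\ent{\sqrt{n\sigma}}=\sqrt{n\sigma}\log(2+\sqrt{n/\sigma})$.
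\end{proof}

\subsection{Depth-$4$ Formulas}

The factors of a depth-$4$ formula are sparse, but they may have high degree. We remove the wide ones with the following lemma of Oliveira, Shpilka and Volk. Their argument is included for completeness.

\begin{lem}[\cite{OSV16}]\label{lem:osv}
Let $f\ne0$ be computed by a multilinear $\SPSP$ formula of size at most $2^\sigma$, and let $1\le\tau\le n$. There are disjoint $A,B\subseteq[n]$ with $|A|+|B|\le\lceil2n\sigma/\tau\rceil$ such that $(\D_Af)|_{B=0}$ is a non-zero member of $\cC(\sigma,\tau,0)$.
\end{lem}

\begin{proof}
Take the block of each factor to be the set of variables on which it depends. Write $\|g\|$ for the number of monomials of $g$. The \emph{weight} $w$ of a representation is the sum of $\|g\|$ over its wide factors. Initially $w\le2^\sigma$. Setting a variable to zero in every term, or differentiating every term with respect to it, increases neither the weight, nor the number of terms, nor any block.

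Suppose that $x$ occurs in a wide factor. If $\D_xf=0$, we may set $x=0$ in every term without changing $f$. If $f|_{x=0}=0$ then $f=x\,\D_xf$, so we may differentiate every term and attach $x$ to it as a separate narrow factor. In both cases $x$ leaves all wide factors. We may thus assume that $\D_xf$ and $f|_{x=0}$ are both non-zero for every $x$ that occurs in a wide factor.

Let $w>0$. By averaging, there is a variable $x$ such that the wide factors containing $x$ have total weight at least $\tau w/n$. Since $\|g\|=\|g|_{x=0}\|+\|\D_xg\|$, passing to one of $\D_xf$ and $f|_{x=0}$ lowers the weight to at most $(1-\frac\tau{2n})w$. The new polynomial is non-zero and does not depend on $x$. Repeat the whole procedure. After at most $\lceil2n\sigma/\tau\rceil$ rounds the weight is at most $2^\sigma e^{-\sigma}<1$, so no wide factor remains.
\end{proof}

\begin{construct}[Hitting set for multilinear $\SPSP$ formulas]
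Let $\tau=\lceil\sqrt n\,\rceil$, and let $\cH_0$ be the hitting set for $\cC(\sigma,\tau,0)$ from Construction~\ref{con:hit}. Let $\cH$ consist of all points obtained from a point of $\cH_0$ by overwriting at most $\lceil2n\sigma/\tau\rceil$ coordinates with zeros and ones.
\end{construct}

\begin{proof}[Proof of Theorem~\ref{thm:d4}]
Both $|\cH_0|$ and the number of ways to overwrite are $2^{O(\ent{\sqrt n\sigma})}$, which gives the stated size. Let $f\ne0$, and let $A,B$ be given by Lemma~\ref{lem:osv}. Then $(\D_Af)|_{B=0}$ is non-zero at some $v\in\cH_0$. This value is a signed sum of values of $f$ at points that agree with $v$ outside $A\cup B$, are zero on $B$, and take values in $\{0,1\}$ on $A$. All these points lie in $\cH$, and $f$ is non-zero at one of them.
\end{proof}

\section{Multilinear Regular Formulas}\label{sec:reg}

\subsection{Reduction to Factors of Low Degree}

As in \cite{KSS14,OSV16}, we cut the formula at a product layer and expand the part above the cut. Corollary~\ref{cor:degree} depends only on the product of $D$ and the logarithm of the top fan-in. So we can simply cut at the layer of largest fan-in.

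\begin{lem}\label{lem:cut}
Let $f$ be computed by a regular multilinear formula with $d$ product layers and size at most $2^\sigma$. There are positive integers $P$ and $D$ with $PD\le n^{1-1/d}$ such that $f$ has a representation \eqref{eq:sop} with $M\le2^{P\sigma}$ in which every factor has degree at most $D$.
\end{lem}

\begin{proof}
We first arrange that the subformulas entering each product gate have disjoint sets of variables at their leaves, as in \cite{Raz09}. Visit the product gates from the top down. If a gate computes zero, replace all leaves below it by $0$. Otherwise its children depend on disjoint sets of variables, because their product is multilinear. Below each child, replace by $0$ the variables on which that child does not depend. These changes preserve the value of the gate, the multilinearity of the formula and all fan-ins.

Let $p_i$ be the largest of $p_1,\dots,p_d$. Put $P=p_1\cdots p_{i-1}$ and $D=p_{i+1}\cdots p_d$. Then
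\[
PD=\frac{p_1\cdots p_d}{p_i}\le(p_1\cdots p_d)^{1-1/d}\le n^{1-1/d}.
\]
Expand the first $i$ sum layers by the distributive law. A term of the expansion chooses one child at each of $p_1\cdots p_{l-1}$ gates of the $l$'th sum layer, for every $l\le i$. The number of terms is therefore
\[
\prod_{l\le i}a_l^{\,p_1\cdots p_{l-1}}\le(a_1\cdots a_i)^P\le2^{P\sigma}.
\]
Each term is a product of polynomials computed by children of gates in the $i$'th product layer. These have degree at most $D$. Any two of them lie below different children of some product gate, so they involve disjoint sets of variables.
\end{proof}

\subsection{PIT for Regular Formulas}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
For each pair of positive integers $(P,D)$ with $PD\le n^{1-1/d}$, take the set of Corollary~\ref{cor:degree} with $P\sigma$ in place of $\sigma$. By Lemma~\ref{lem:cut}, the union of these sets is a hitting set. There are at most $n^2$ pairs, and for each of them $\sqrt{DnP\sigma}\le n^{1-1/(2d)}\sqrt\sigma$. So the union has size $2^{O(\ent{n^{1-1/(2d)}\sqrt\sigma})}$, as claimed.
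\end{proof}

\section{Lower Bounds for Bounded Depth Multilinear Formulas}\label{sec:lb}

We use the observation of Heintz and Schnorr \cite{HS80} and Agrawal \cite{Agr05}.

\begin{lem}\label{lem:hs}
Suppose that a class of $n$-variate multilinear polynomials over $\F$ has an explicit hitting set of size at most $2^{n/2}$, with points in an extension of $\F$ of degree $O(n)$. For large $n$, one can find in time $2^{O(n)}$ a multilinear polynomial over $\F$ that is not in the class.
\end{lem}

\begin{proof}
Vanishing on the hitting set imposes $O(n2^{n/2})<2^n$ homogeneous $\F$-linear conditions on the $2^n$ coefficients. Any non-zero solution lies outside the class.
\end{proof}

\begin{proof}[Proofs of Corollaries~\ref{cor:d3}, \ref{cor:d4} and~\ref{cor:reg}]
Let $\epsilon>0$ be a small constant. Take $\sigma=\epsilon^2n$ in Theorem~\ref{thm:d3}, $\sigma=\epsilon\sqrt n$ in Theorem~\ref{thm:d4}, and $\sigma=\epsilon^2n^{1/d}$ in Theorem~\ref{thm:reg}. In each case $\sigma\ge\log n$ for large $n$, and the hitting set has size $2^{O(\epsilon\log(1/\epsilon)\,n)}$. For small enough $\epsilon$ this is at most $2^{n/2}$. A field with $2^{O(n)}$ elements suffices for all three constructions, so Lemma~\ref{lem:hs} applies.
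\end{proof}

\section{Conclusion and Open Questions}\label{sec:open}

For depth $3$ and for regular formulas of constant depth, hitting sets now reach the known lower bounds up to constants in the exponent. At depth $4$ a factor of $\sqrt{\log n}$ remains. Syntactically multilinear circuits of polynomial size have $\SPSP$ formulas of size $2^{O(\sqrt{n\log n})}$ \cite{KOS19}. So a hitting set that is non-trivial beyond this size would give a superpolynomial lower bound for them, and one that is non-trivial up to size $\exp(n^{1/2+\epsilon})$ would give an exponential one.

Our argument does not cover bounded depth formulas that are not regular. In such a formula, different terms may break into small factors at different scales. Each scale calls for its own number of colors, and the dimension argument uses a single coloring for all terms.

Finally, can the size be made polynomial for depth-$3$ formulas of polynomial size? Our construction pays afresh in each of $O(\log n)$ rounds, and it ends with an exhaustive search over short monomials. We do not know how to avoid either cost, even when every linear function has two variables.

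\begin{thebibliography}{AGHP92}

\bibitem[AF22]{AF22} R.~Andrews and M.~A. Forbes. Ideals, determinants, and straightening: proving and using lower bounds for polynomial ideals. In \emph{STOC}, 2022.

\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[AGKS15]{AGKS15} M.~Agrawal, R.~Gurjar, A.~Korwar, and N.~Saxena. Hitting-sets for ROABP and sum of set-multilinear circuits. \emph{SIAM J. Comput.}, 44(3), 2015.

\bibitem[Agr05]{Agr05} M.~Agrawal. Proving lower bounds via pseudo-random generators. In \emph{FSTTCS}, 2005.

\bibitem[ASS13]{ASS13} M.~Agrawal, C.~Saha, and N.~Saxena. Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas. In \emph{STOC}, 2013.

\bibitem[AW85]{AW85} M.~Ajtai and A.~Wigderson. Deterministic simulation of probabilistic constant depth circuits. In \emph{FOCS}, 1985.

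\bibitem[CGGM26]{CGGM26} N.~Chukhin, K.~Gajulapalli, A.~Golovnev, and I.~Mihajlin. A little derandomization goes a long way: unconditional circuit lower bounds using low-degree PIT. arXiv:2611.07972, 2026.

\bibitem[CLS19]{CLS19} S.~Chillara, N.~Limaye, and S.~Srinivasan. Small-depth multilinear formula lower bounds for iterated matrix multiplication with applications. \emph{SIAM J. Comput.}, 48(1), 2019.

\bibitem[FK18]{FK18} M.~A. Forbes and Z.~Kelley. Pseudorandom generators for read-once branching programs, in any order. In \emph{FOCS}, 2018.

\bibitem[FS13]{FS13} M.~A. Forbes and A.~Shpilka. Quasipolynomial-time identity testing of non-commutative and read-once oblivious algebraic branching programs. In \emph{FOCS}, 2013.

\bibitem[FSS14]{FSS14} M.~A. Forbes, R.~Saptharishi, and A.~Shpilka. Hitting sets for multilinear read-once algebraic branching programs, in any order. In \emph{STOC}, 2014.

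\bibitem[HS80]{HS80} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. In \emph{STOC}, 1980.

\bibitem[KI04]{KI04} V.~Kabanets and R.~Impagliazzo. Derandomizing polynomial identity tests means proving circuit lower bounds. \emph{Computational Complexity}, 13, 2004.

\bibitem[KOS19]{KOS19} M.~Kumar, R.~Oliveira, and R.~Saptharishi. Towards optimal depth reductions for syntactically multilinear circuits. In \emph{ICALP}, 2019.

\bibitem[KS16]{KS16} M.~Kumar and S.~Saraf. Sums of products of polynomials in few variables: lower bounds and polynomial identity testing. In \emph{CCC}, 2016.

\bibitem[KSS14]{KSS14} N.~Kayal, C.~Saha, and R.~Saptharishi. A super-polynomial lower bound for regular arithmetic formulas. In \emph{STOC}, 2014.

\bibitem[LST21]{LST21} N.~Limaye, S.~Srinivasan, and S.~Tavenas. Superpolynomial lower bounds against low-depth algebraic circuits. In \emph{FOCS}, 2021.

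\bibitem[NN93]{NN93} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.}, 22(4), 1993.

\bibitem[NW96]{NW96} N.~Nisan and A.~Wigderson. Lower bounds on arithmetic circuits via partial derivatives. \emph{Computational Complexity}, 6, 1996.

\bibitem[OSV16]{OSV16} R.~Oliveira, A.~Shpilka, and B.~L. Volk. Subexponential size hitting sets for bounded depth multilinear formulas. \emph{Computational Complexity}, 25, 2016. arXiv:1411.7492.

\bibitem[Per26]{Per26} The permanent in the squarefree Nullsack and Knapsack polynomials. arXiv:2612.15716, 2026.

\bibitem[Raz09]{Raz09} R.~Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. \emph{J. ACM}, 56(2), 2009.

\bibitem[RY09]{RY09} R.~Raz and A.~Yehudayoff. Lower bounds and separations for constant depth multilinear circuits. \emph{Computational Complexity}, 18, 2009.

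\bibitem[She26]{She26} K.~Sheshadri. Coefficient-space computation and arithmetic tensor complexity: deterministic algorithms, integral descent, and smoothability. arXiv:2612.00999, 2026.

\bibitem[SV18]{SV18} S.~Saraf and I.~Volkovich. Black-box identity testing of depth-4 multilinear circuits. \emph{Combinatorica}, 38, 2018.

\end{thebibliography}

\end{document}
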